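\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sinc}{\operatorname{sinc}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Deterministic fractals: range of validity of the log-periodic law\\
in small-angle scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small-angle scattering from randomly oriented deterministic mass fractals is commonly
analyzed on the assumption that $I(q)q^D$ is log-periodic, where $I$ is the intensity and
$D$ the fractal dimension. We study when this is true for monodisperse fractals built of
$N$ translated copies with scaling factor $\beta$. For $\beta<\sqrt2-1$ the law is proved
for all positions of the copies outside a set of positive Hausdorff codimension. It holds at
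each value of $q$, without smoothing, with power-law errors uniform in the iteration
number, and every dimension $D<3$ is covered. Exceptions do occur. All separated fractals
with $D\le1$ obey the law, but for every $1<D<3$ there is one for which $I(q)q^D$ is
unbounded. It is also unbounded for the Vicsek fractals with $\beta=1/3$ and $1/4$, the
triadic Cantor dust, and the Menger sponge. For Vicsek fractals with $\beta\le1/4$, the law
holds after almost every linear deformation. For a generic separated fractal with $N\ge4$,
no harmonic of the periodic function vanishes, so the smallest period determines $\beta$.
Generic multiscale fractals with incommensurate scaling factors below $1/3$ obey a simple
power law.
\end{abstract}

\maketitle

\section{Introduction}

Self-similar structures can now be fabricated at the nano and micro scales, and small-angle
scattering (SAS) of X-rays or neutrons is a standard way to probe them \cite{review}. The
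sample contains many copies of an object in random orientations. The measured intensity
$I(q)$ is therefore the squared Fourier transform of the density, averaged over a sphere of
radius $q$. For a mass fractal of dimension $D$ one expects $I(q)\propto q^{-D}$.

The curves of deterministic fractals have maxima and minima superimposed on this decay
\cite{schmidt,lidar,cantor}. Cherny, Anitas, Osipov, and Kuklin \cite{source} found that
$I(q)q^D$ is approximately log-periodic, with the period set by the scaling factor. They
proposed to read the scaling factor, the iteration number, and the number of units from this
curve. Their argument replaces the angular average of a product by the product of averages,
and it is illustrated numerically on four iterations of a Vicsek fractal. The error is not
estimated there or in the later review \cite{review}.

The rigorous results known to us are of two kinds. Strichartz \cite{strichartz} and Lau and
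Wang \cite{lau} proved asymptotic log-periodicity after an additional average over $q$,
which suppresses the interference between different parts of the fractal. Without that
average one has upper bounds. For general $D$-dimensional measures in $\R^3$, the decay
exponent is at least $\min(D,1)$ \cite{mattila} and at least $2D/3$ \cite{du}, up to an
arbitrarily small loss. Knapp's example shows that the exponent $D$ is not available in this
generality when $D>1$ \cite{mattila}. For self-similar measures, power decay has been proved
for typical contractions \cite{solomyak}, for nonlinear images \cite{banaji}, and for
spherical averages in systems with strongly mixing rotations \cite{algom}. These works do
not give an asymptotic formula for $I(q)$. We know of no proof of such a formula in the range
$1<D<3$, apart from the small gain over $D=1$ that the decay of nonlinear images allows.

In this paper we prove the monodisperse law for generic fractals of every dimension, and we
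show that it is false for several standard models. The positive result uses the energy
method of projection theory \cite{kaufman,falconer,peres}. The new step is to apply this
method to the interference term, written as the Fourier transform of a measure on rank-one
matrices. The orientational average adds two to the dimension of this measure, which is
enough for a bound at every $q$. The counterexamples realize Knapp's mechanism in a fixed
self-similar set, by means of resonances of the type found by Erd\H{o}s \cite{erdos}.

The paper is organized as follows. Section~\ref{sec:gen} reduces the law to a bound on the
interference term. Section~\ref{sec:parent} constructs a parent fractal that carries the
dependence on the generator. The main results are obtained in Sec.~\ref{sec:mono}. The period
and the effect of polydispersity are treated in Sec.~\ref{sec:period}, and multiscale
fractals in Sec.~\ref{sec:multi}. Two longer proofs are placed in the Appendices.

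\section{General remarks on scattering from self-similar sets}\label{sec:gen}

Fix a scaling factor $0<\beta<1$ and a \emph{generator} $\bm a_1,\dots,\bm a_N\in\R^3$,
$N\ge2$. The $m$th iteration consists of $N^m$ balls of radius $r_0\beta^m$, centered at the
points $\sum_{j<m}\beta^j\bm a_{i_j}$. The mass distribution of the ideal fractal is the law
of
\begin{equation}
\bm X=\sum_{j\ge0}\beta^j\bm a_{i_j},
\end{equation}
where the indices are independent and uniform on $\{1,\dots,N\}$. Primes denote independent
copies, $\E$ is the expectation, and $C$ is a positive constant that may change from line to
line. We put
\[
L=\ln\frac1\beta,\qquad D=\frac{\ln N}{L},\qquad \eta=\frac{\beta}{1-\beta},\qquad
\ell=\frac{2\max_i|\bm a_i|}{1-\beta}.
\]
Let $F$ be the support of $\bm X$. The fractal is \emph{separated} if the sets
$\bm a_i+\beta F$ are disjoint, and $h$ then denotes the least distance between them. In this
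case $D<3$, and $D$ is the Hausdorff dimension of $F$ \cite{hutchinson}. Separation is assumed
only where stated; if balls overlap, their amplitudes are added.

With $G(\bm q)=N^{-1}\sum_ie^{-i\bm q\cdot\bm a_i}$, define
\[
\Phi_m(\bm q)=\prod_{j<m}G(\beta^j\bm q),\qquad
\Phi(\bm q)=\prod_{j\ge0}G(\beta^j\bm q)=\E e^{-i\bm q\cdot\bm X}.
\]
The normalized structure factors are $s_m(q)=\langle|\Phi_m|^2\rangle$ and
$s(q)=\langle|\Phi|^2\rangle$, where the brackets average over the directions of $\bm q$. The
intensity is \cite{source}
\[
I_m(q)/I_m(0)=F_0^2(r_0\beta^mq)\,s_m(q),
\]
where $F_0(x)=1+O(x^2)$ is the form factor of a ball.

We say that the \emph{log-periodic law holds with exponent} $\epsilon>0$ if
\begin{equation}\label{law}
q^Ds(q)=P(q)+O(q^{-\epsilon})\quad(q\to\infty),\qquad P(\beta q)=P(q),
\end{equation}
with $P$ continuous.

Finite iterations are controlled by $s$. Indeed, $\Phi(\bm q)=\Phi_m(\bm q)\Phi(\beta^m\bm q)$
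and $1-k^2\ell^2/2\le|\Phi(\bm k)|^2\le1$, so
\begin{equation}\label{sandwich}
\big[1-(\beta^mq\ell)^2/2\big]s_m(q)\le s(q)\le s_m(q).
\end{equation}
Hence Eq.~\eqref{law} implies
\begin{equation}\label{finite}
q^D\frac{I_m(q)}{I_m(0)}=P(q)+O(q^{-\epsilon})+O(\beta^{2m}q^2),\qquad
1\le q\ell\le\beta^{-m},
\end{equation}
with constants independent of $m$. If instead $q^Ds(q)$ is unbounded, then by
Eq.~\eqref{sandwich} the peaks of $q^DI_m(q)/I_m(0)$ in the fractal region grow without bound
as $m$ increases.

The Debye formula gives $s(q)=\E\sinc(q|\bm X-\bm X'|)$, where $\sinc x=\sin x/x$. The first
indices of $\bm X$ and $\bm X'$ coincide with probability $1/N=\beta^D$. Therefore
\begin{equation}\label{rec}
s(q)=\beta^Ds(\beta q)+c(q),\qquad
c(q)=\E\big[\sinc(q|\bm X-\bm X'|);\ i_0\ne i_0'\big].
\end{equation}
The term $c(q)$ describes the interference between different copies.

\begin{lemma}\label{lem:red}
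The law \eqref{law} holds if and only if $c(q)=O(q^{-D-\epsilon})$. In that case
\begin{equation}\label{Pdef}
P(q)=\sum_{j\in\mathbb Z}(\beta^jq)^Dc(\beta^jq).
\end{equation}
\end{lemma}

\begin{proof}
Put $u=q^Ds$ and $v=q^Dc$, so that $u(q)-u(\beta q)=v(q)$. This proves necessity. Since
$u(q)\to0$ as $q\to0$, we also have $u(q)=\sum_{j\ge0}v(\beta^jq)$. If
$v(q)=O(q^{-\epsilon})$, the series \eqref{Pdef} converges locally uniformly, because
$|v(q)|\le q^D$. Its terms with $j<0$ sum to $O(q^{-\epsilon})$.
\end{proof}

\section{Construction of the parent fractal}\label{sec:parent}

\subsection{Definition and the basic estimate}

Choose $y_1,\dots,y_N\in\R^d$ and call $Y=\sum_{j\ge0}\beta^jy_{i_j}$ the \emph{parent}. A
$3\times d$ matrix $A$ maps it to the fractal $\bm X=AY$ with generator $\bm a_i=Ay_i$. We
use two parents.

\emph{The simplex parent} has $d=N$ and $y_i=e_i$, the standard basis vectors. The columns of
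$A$ then form an arbitrary generator.

\emph{The Vicsek parent} has $d=3$, $N=9$, and $y_i\in\{0\}\cup\{\pm1\}^3$. Up to the unit of
length, this is the model of Ref.~\cite{source}, and $A$ is a linear deformation of it.

Let $\rho$ be the distribution of $Y-Y'$ restricted to the event $i_0\ne i_0'$. It is
symmetric under $z\mapsto-z$ and compactly supported. Its support avoids the origin for the
simplex parent when $\eta<1$, and for the Vicsek parent when $2\eta<1$. We have
\begin{equation}\label{fdef}
c(q)=f(qA),\qquad f(B)=\int\sinc|Bz|\,\d\rho(z).
\end{equation}
The decay of $f$ is governed by $W=Y_1+Y_2-Y_3-Y_4$, formed from four independent copies of
$Y$.

\begin{lemma}\label{lem:crit}
Suppose that the support of $\rho$ avoids the origin and that, for some $\tau\ge0$,
\begin{equation}\label{coll}
\Pr(|W|\le\delta)\le C\delta^\tau\qquad\text{for all }\delta>0.
\end{equation}
Then for each $\gamma>0$, the matrices $A$ for which $f(qA)=O(q^{-\gamma})$ fails form a set
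of Hausdorff dimension at most $3d-1-\tau+2\gamma$.
\end{lemma}

The proof is given in Appendix~\ref{app:crit}. We need $\gamma$ slightly larger than $D$, so
the exceptional set has measure zero as soon as $\tau>2D-1$.

\subsection{The exponent $\tau$}

\begin{lemma}\label{lem:tau}
The bound \eqref{coll} holds with $\tau=2D-(\ln K)/L$, where
\begin{equation}\label{K}
K=\begin{cases}
2-1/N&\text{for the simplex parent with }\beta<1/3,\\
2.3&\text{for the simplex parent with }1/3\le\beta<\sqrt2-1,\\
281/81&\text{for the Vicsek parent with }\beta\le1/4.
\end{cases}
\end{equation}
In all three cases $K<1/\beta$.
\end{lemma}

\begin{proof}
Let $T(x)=\prod_i\max(1-|x_i|,0)$. Its Fourier transform
$\hat T(\zeta)=\prod_i\sinc^2(\zeta_i/2)$ is nonnegative. Put
\begin{equation}\label{Q}
Q(t)=\E T(tW)=(2\pi)^{-d}\int\hat T(\zeta)\,|\E e^{it\zeta\cdot Y}|^4\,\d\zeta.
\end{equation}
A shift only inserts a phase in this integral, so $\E T(x+tW)\le Q(t)$ for every $x$. Since
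$\Pr(|W|\le1/2t)\le2^dQ(t)$, it suffices to prove $Q(t)\le Ct^{-\tau}$.

Write $W=\sum_{j\ge0}\beta^jw_j$, where the $w_j$ are independent copies of a vector
$y_{k_1}+y_{k_2}-y_{k_3}-y_{k_4}$ with independent uniform indices. Let $p_1=\Pr(w_0=0)$.
Suppose that $|W|$ is bounded away from zero unless $w_0=0$ or the pair $(w_0,w_1)$ lies in a
set of probability $p_2$. Conditioning on $w_0$ and $w_1$ gives, for all large $t$,
\[
Q(t)\le p_1Q(\beta t)+p_2Q(\beta^2t).
\]
We have $Q\le1$ and $\beta^\tau=K/N^2<1$. Induction over scales therefore yields
$Q(t)\le Ct^{-\tau}$, provided that
\begin{equation}\label{quad}
K^2\ge N^2p_1K+N^4p_2.
\end{equation}

For the simplex parent, $w_0=0$ means that the two unordered pairs of indices agree, so
$N^2p_1=2-1/N$. The coordinates of $w_j$ are integers of modulus at most $2$, and hence
$|W_i|\ge|w_{0,i}|-2\eta$. If $\beta<1/3$, then $2\eta<1$ and we may take $p_2=0$.

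Now let $\beta<\sqrt2-1$. If $|w_{0,i}|=2$, then $|W_i|\ge2-2\eta>0$. If $|w_{0,i}|=1$ and
$w_{1,i}\ne-2w_{0,i}$, then
\[
|W_i|\ge1-\beta-2\beta\eta=\frac{1-2\beta-\beta^2}{1-\beta}>0.
\]
The coordinates of $w_0$ sum to zero, and $\sum_i|w_{1,i}|\le4$. So the only remaining
possibility with $w_0\ne0$ is $w_0=e_i-e_j$ and $w_1=-2w_0$. For given $i\ne j$, these two
events have probabilities $4(N-1)/N^4$ and $1/N^4$. Thus
$N^4p_2=4(N-1)^2/N^3\le16/27$, and $K=2.3$ satisfies Eq.~\eqref{quad}.

For the Vicsek parent, the three coordinates of $w_j$ have equal parity and modulus at most
$4$. Hence $|W_i|\le16/3$. If $|w_{0,i}|\ge2$, then $|W_i|\ge2-4/3$. This leaves $w_0=0$ and
the eight vectors $w_0\in\{\pm1\}^3$. In the latter case, $w_{0,i}w_{1,i}\ge-2$ implies
$|W_i|\ge1-1/2-1/3$. By parity, only $w_1=-3w_0$ and $w_1=-4w_0$ remain. We count the $9^4$
quadruples according to the number of central points in them:
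\begin{center}
\begin{tabular}{ll}
value of $w_j$&number of quadruples\\\hline
$0$&$6^3+6\cdot8+1=265$\\
$(1,1,1)$&$4\cdot3^3+4=112$\\
$(3,3,3)$&$4$\\
$(4,4,4)$&$1$
\end{tabular}
\end{center}
Thus $9^4p_1=265$ and $9^8p_2=8\cdot112\cdot5=4480$. Equation~\eqref{quad} becomes
$281^2\ge265\cdot281+4480$, that is, $78961\ge78945$.
\end{proof}

\section{The monodisperse structure factor}\label{sec:mono}

\subsection{Generic generators}

With $K$ from Eq.~\eqref{K}, put
\begin{equation}
\kappa=1-\frac{\ln K}{\ln(1/\beta)}>0.
\end{equation}

\begin{theorem}\label{th:main}
(a) Let $N\ge2$ and $\beta<\sqrt2-1$. For Lebesgue-almost every generator in $\R^{3N}$, the
law \eqref{law}, and hence Eq.~\eqref{finite}, holds with every exponent
$\epsilon<\kappa/2$. For a given $0<\epsilon<\kappa/2$, the generators for which it fails
form a set of Hausdorff dimension at most $3N-\kappa+2\epsilon$.

(b) Let $\beta\le1/4$. The same holds for the image of the Vicsek fractal under almost every
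$3\times3$ matrix. The exceptional matrices form a set of dimension at most
$9-\kappa+2\epsilon$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:tau} gives $1+\tau-2D=\kappa$. Apply Lemma~\ref{lem:crit} with
$\gamma=D+\epsilon$, and then Lemma~\ref{lem:red}. To obtain all exponents at once, let
$\epsilon$ increase to $\kappa/2$ along a sequence.
\end{proof}

In part (a) with $\beta<1/3$, one can take $\epsilon=0.18$ for every $N$. The separated
generators form an open set. It is nonempty when $N=M^3$ for an integer $M\ge3$ and
$\beta<1/M$, as a cubic grid shows. So part (a) applies to separated fractals of every
dimension $0<D<3$.

\subsection{Dimensions not exceeding one}

In this range no exceptions occur. For $D<1$ the argument is the classical one
\cite{mattila}, and the endpoint follows from a theorem of Banaji and Yu.

\begin{theorem}\label{th:small}
Every separated fractal with $D\le1$ obeys the law \eqref{law}. If $D<1$, one can take
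$\epsilon=1-D$.
\end{theorem}

\begin{proof}
Separation gives $|c(q)|\le1/(qh)$, which settles $D<1$.

Let $D=1$. The span $V$ of the differences $\bm a_i-\bm a_j$ has dimension at least two,
because a separated fractal on a line has $D<1$. For $i\ne j$, the distribution of
$\bm a_i-\bm a_j+\beta(\bm X-\bm X')$ is a self-similar measure on $V$ without rotations, and
its support avoids the origin. It gives zero mass to every hyperplane of $V$, since its
projections on lines are nontrivial self-similar measures and have no atoms.

Theorem~3.1 of Ref.~\cite{banaji} states the following for such a measure. Its image under a
real function that is analytic near the support, and not affine on any ball, has Fourier
transform $O(q^{-\epsilon})$ for some $\epsilon>0$. We apply this to $r=|\bm x|$. The decay is
preserved when the image measure is multiplied by a smooth compactly supported function equal
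to $1/r$ on its support. Hence $c(q)=O(q^{-1-\epsilon})$.
\end{proof}

\subsection{Resonant generators}

Group the generator points into columns, two points being in the same column when they differ
only in the third coordinate. Let $H$ be the sum of the squared numbers of points in the
columns, and put $b=1/\beta$.

\begin{theorem}\label{th:fail}
(a) Suppose that $b$ and the third coordinates of all $\bm a_i$ are integers, and that
$\Phi(0,0,2\pi)\ne0$. Then, at $q=2\pi b^n$ for all large integers $n$,
\begin{equation}\label{chi}
q^Ds(q)\ge Cq^{\chi},\qquad \chi=\frac{\ln H}{2\ln b}-1.
\end{equation}

(b) For every $1<D<3$ and $\epsilon>0$, there is a separated fractal of dimension $D$, with
$\beta<1/3$, such that $s(q)\ge q^{-(D+1)/2-\epsilon}$ along a sequence $q\to\infty$.

(c) If $b$ is an integer and $b^2<N<b^3$, then $q^Ds(q)$ is unbounded for a dense $G_\delta$
set of generators.
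\end{theorem}

The proof is given in Appendix~\ref{app:cap}. Since $(D+1)/2<D$, part (b) shows that the
threshold in Theorem~\ref{th:small} is exact. Part (c) shows that the set of full measure in
Theorem~\ref{th:main}(a) need not contain any open set.

Part (a) applies to the following models, with generators taken in $\{-1,0,1\}^3$:
\begin{center}
\begin{tabular}{lccccc}
fractal&$\beta$&$D$&$G(0,0,x)$&$H$&$\chi$\\\hline
Vicsek&$1/3$&$2$&$(1+8\cos x)/9$&$17$&$0.289\ldots$\\
Vicsek&$1/4$&$1.584\ldots$&$(1+8\cos x)/9$&$17$&$0.021\ldots$\\
Cantor dust&$1/3$&$1.892\ldots$&$\cos x$&$16$&$0.261\ldots$\\
Menger sponge&$1/3$&$2.726\ldots$&$(1+4\cos x)/5$&$52$&$0.798\ldots$
\end{tabular}
\end{center}
In each case no factor $G(0,0,2\pi\beta^j)$ vanishes, and the factors tend to one
geometrically. So $\Phi(0,0,2\pi)\ne0$, and the law fails. For the Vicsek fractals, the lower
bound grows by $\sqrt{17}/b$ per period. This is about $1.37$ for $b=3$ and only $1.03$ for
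$b=4$, which is hard to detect in a few iterations.

The physical mechanism is simple. On the plane $q_3=2\pi b^n$, the clusters in each column
scatter in phase. The fractal then acts like its projection along the columns, which has a
smaller correlation dimension and scatters more strongly. The sphere of radius $q=2\pi b^n$
touches this plane and stays within a fixed distance of it over a disk of radius of order
$\sqrt q$. When $H>b^2$, this disk alone contributes more than $q^{-D}$.

\section{Harmonics, polydispersity, and pair distances}\label{sec:period}

\subsection{General relations}

Let a separated fractal obey the law \eqref{law}. Denote by $P_k$ the coefficient of
$q^{2\pi ik/L}$ in the Fourier series of $P$, and put $\alpha_k=D-2\pi ik/L$. By
Eq.~\eqref{Pdef}, $LP_k$ is the value at $\alpha=\alpha_k$ of the Mellin transform
$\int_0^\infty q^{\alpha-1}c(q)\,\d q$. For $0<\operatorname{Re}\alpha<1$, Fubini's theorem
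shows that this transform equals
\begin{equation}\label{mellin}
\Gamma(\alpha-1)\sin\frac{\pi(\alpha-1)}2\;Z(\alpha),\qquad
Z(\alpha)=\E\big[|\bm X-\bm X'|^{-\alpha};\ i_0\ne i_0'\big].
\end{equation}
Both expressions are analytic for $0<\operatorname{Re}\alpha<D+\epsilon$, the singularity at
$\alpha=1$ being removable. They therefore agree at $\alpha_k$. Complex energy integrals of
this kind go back to Ref.~\cite{bessis}.

The factor in front of $Z$ is positive for $0<\alpha<3$ and has no nonreal zeros. Hence
$P_0>0$, and $P_k\ne0$ exactly when $Z(\alpha_k)\ne0$.

\subsection{The smallest period}

Periodicity alone does not determine $\beta$, since $P$ could be constant or have a shorter
period. Generically neither happens.

\begin{theorem}\label{th:period}
Let $N\ge4$ and $\beta<\sqrt2-1$. For almost every separated generator, $P_k\ne0$ for all $k$.
In particular, the smallest period of $P$ in $\ln q$ is $\ln(1/\beta)$.
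\end{theorem}

\begin{proof}
Use the simplex parent. Then $Z(\alpha)=\int|Az|^{-\alpha}\d\rho(z)$ is real analytic in $A$
on the open set of separated generators. The zeros of a real analytic function form a null
set unless it vanishes on an open set. So it suffices to exclude this for each nonreal
$\alpha$. Suppose that it occurs. In three dimensions,
\[
\frac{\partial}{\partial\bm a_i}\cdot\frac{\partial}{\partial\bm a_j}|Az|^{-\alpha}
=\alpha(\alpha-1)z_iz_j|Az|^{-\alpha-2}.
\]
Applying these operators repeatedly, and fixing $A$ in the open set, we obtain
\begin{equation}\label{moments}
\int g\big(z/|Az|\big)\,|Az|^{-\alpha}\,\d\rho(z)=0
\end{equation}
for all monomials $g$ of even degree. For odd degree the same holds by the symmetry of $\rho$.
By the Weierstrass theorem, it holds for every continuous $g$.

The point $z^*=e_1-e_2+\eta(e_3-e_4)$ belongs to the support of $\rho$. We claim that no other
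positive multiple $tz^*$ does. Every point $z$ of the support satisfies
$\|z-e_i+e_j\|_1\le2\eta$ for some $i\ne j$. For $t>1$ this is impossible, since
$\|tz^*\|_1>2+2\eta$. For $t<1$, we use $|z^*_i|,|z^*_j|\le1$ to get
\[
\|tz^*-e_i+e_j\|_1\ge2+t(2+2\eta)-4t=2\eta+2(1-t)(1-\eta)>2\eta.
\]
This proves the claim.

Take for $g$ a narrow nonnegative bump at $z^*/|Az^*|$. By the claim and compactness, only a
small neighborhood of $z^*$ contributes to Eq.~\eqref{moments}. It contributes with positive
weight, and the phase of $|Az|^{-\alpha}$ is nearly constant there. The integral is therefore
nonzero, a contradiction.
\end{proof}

\subsection{Polydispersity and real space}

Let the size $l$ be log-normal with mean one, with $\ln l$ of variance $\sigma^2$. We average
$s(ql)$ over $l$ and use Eq.~\eqref{law}. The law keeps its form, and $P_k$ is multiplied by
the mean of $l^{-\alpha_k}$:
\begin{equation}
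P_k\ \longrightarrow\ P_k\exp\big[\sigma^2\alpha_k(\alpha_k+1)/2\big].
\end{equation}
The harmonics are damped but remain nonzero. So Theorem~\ref{th:period} holds for every
$\sigma$.

In real space, let $\mathcal N(r)=\Pr(|\bm X-\bm X'|\le r)$. The argument leading to
Eq.~\eqref{rec} gives $\mathcal N(\beta r)=\beta^D\mathcal N(r)$ for $\beta r<h$, for every
separated fractal. Reference~\cite{source} argues that this relation implies log-periodicity
in momentum space. For monodisperse fractals that implication is false. The Cantor dust and
the Vicsek fractal with $\beta=1/4$ are separated, and both violate Eq.~\eqref{law}.

\section{Multiscale fractals}\label{sec:multi}

Let the $i$th copy have its own scaling factor $\beta_i$ and mass $p_i=\beta_i^D$, where
$\sum_i\beta_i^D=1$. Thus $\bm X=\sum_{j\ge0}\beta_{i_0}\cdots\beta_{i_{j-1}}\bm a_{i_j}$, with
independent indices of distribution $(p_i)$. Put $L_i=\ln(1/\beta_i)$.

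\begin{theorem}\label{th:multi}
Let $\beta_*=\max_i\beta_i<1/3$. For almost every generator, the following holds as
$q\to\infty$. If the $L_i$ generate a dense subgroup of $\R$, then $q^Ds(q)$ tends to a
constant, which is positive for separated fractals. If they generate $L\mathbb Z$, then
$q^Ds(q)=P(q)+o(1)$, where $P$ is continuous and has period $L$ in $\ln q$.
\end{theorem}

\begin{proof}
Form the simplex parent by replacing $\bm a_i$ with $e_i$. Its coordinates lie in
$[0,1/(1-\beta_*)]$. As in Lemma~\ref{lem:tau}, $|W|$ is bounded away from zero unless the
first indices of $Y_1,Y_2$ and of $Y_3,Y_4$ form the same unordered pair $\{i,j\}$. In that
case $W$ is distributed as $\beta_i(Y_1-Y_3)+\beta_j(Y_2-Y_4)$. By the Cauchy--Schwarz
inequality in the Fourier representation \eqref{Q}, the conditional mean of $T(tW)$ is at
most $[Q(\beta_it)Q(\beta_jt)]^{1/2}$. Therefore, for large $t$,
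\[
Q(t)^{1/2}\le\sqrt2\sum_ip_i^2\,Q(\beta_it)^{1/2}.
\]
Put $\tau=2D-\ln2/\ln(1/\beta_*)$. Then
$\sqrt2\sum_ip_i^2\beta_i^{-\tau/2}\le\sqrt2\,\beta_*^{D-\tau/2}=1$. If $\tau>0$, induction over
scales gives Eq.~\eqref{coll}. Otherwise we use Eq.~\eqref{coll} with exponent zero. In both
cases the exponent exceeds $2D-1$.

The proof of Lemma~\ref{lem:crit} does not use self-similarity. It gives
$c(q)=O(q^{-D-\epsilon})$ for some $\epsilon>0$ and almost every generator. The functions
$u(t)=e^{Dt}s(e^t)$ and $v(t)=e^{Dt}c(e^t)$ satisfy
\[
u(t)=\sum_ip_i\,u(t-L_i)+v(t).
\]
Here $v$ is continuous and decays exponentially at both ends, and $u(t)\to0$ as
$t\to-\infty$. Put $\bar L=\sum_ip_iL_i$. Under these conditions the renewal theorem
\cite{renewal} states that $u(t)\to\bar L^{-1}\int v$ in the first case, and that
$u(t)-(L/\bar L)\sum_{k\in\mathbb Z}v(t+kL)\to0$ in the second. For separated fractals,
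$\int v>0$ by Eq.~\eqref{mellin} at $\alpha=D$.
\end{proof}

\section{Conclusion}

For monodisperse fractals, the log-periodic law of Ref.~\cite{source} is universal in the
separated case with $D\le1$, and it is generic but not universal for $1<D<3$. For almost every
separated generator with $N\ge4$ and $\beta<\sqrt2-1$, the extraction scheme proposed there
now has the following rigorous form.

\noindent\emph{(i)} The dimension $D$ is the only exponent for which $q^Ds(q)$ is bounded and
does not tend to zero.

\noindent\emph{(ii)} The scaling factor is fixed by the smallest period of the limiting curve,
with or without log-normal polydispersity.

\noindent\emph{(iii)} The number of copies is $N=\beta^{-D}$.

\noindent\emph{(iv)} By Eq.~\eqref{finite}, the $m$th iteration follows the periodic curve to
an accuracy $\delta<1/2$ over at least $m-O(\ln(1/\delta))$ periods, with a constant
independent of $m$.

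Several questions remain open. For the undeformed Vicsek fractal, we have shown that the law
holds for $\beta\le1/9$ and fails for $\beta=1/4$ and $1/3$. The other values are not decided,
including the value $\beta=1/6$ used in Ref.~\cite{source}. The constants in
Eq.~\eqref{finite} depend on the generator and are not computed, and we do not claim that the
error exponents are optimal. Theorem~\ref{th:main} does not cover $\beta\ge\sqrt2-1$ or
rotated copies.

\appendix

\section{Decay of the interference term}\label{app:crit}

We prove Lemma~\ref{lem:crit}. Matrices are regarded as vectors in $\R^{3d}$ with the
Euclidean norm. Note that $\tau\le d$, because $W$ is the difference of two independent copies
of a bounded vector in $\R^d$.

Let $\bm n$ be uniform on the unit sphere, and let $\Lambda$ be the image of the product of
its distribution with $\rho$ under the map $(\bm n,z)\mapsto M=\bm nz^{\mathsf T}$. Since
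$B\cdot M=\bm n\cdot Bz$,
\[
f(B)=\int e^{-iB\cdot M}\,\d\Lambda(M).
\]

\emph{Step 1: the dimension of $\Lambda$.} Let $|z|\ge z_0>0$ on the support of $\rho$. From
\[
|M-M'|^2=|z|^2+|z'|^2-2(\bm n\cdot\bm n')(z\cdot z')
\]
we get
\[
|M-M'|\ge\min_\pm|z\pm z'|,\qquad |M-M'|^2\ge2z_0^2\big(1-|\bm n\cdot\bm n'|\big).
\]
The variable $\bm n\cdot\bm n'$ is uniform on $[-1,1]$. Also, $\rho$ is symmetric and is
dominated by the distribution of $Y-Y'$. Hence
\begin{equation}
(\Lambda\times\Lambda)\{|M-M'|\le\delta\}
\le\frac{\delta^2}{2z_0^2}\cdot2\Pr(|W|\le\delta)\le C\delta^{2+\tau}.
\end{equation}

\emph{Step 2: the mean square of $f$.} Inserting a Gaussian weight and using Step 1, we find
for $R\ge1$
\begin{equation}\label{ms}
\int_{|B|\le R}|f|^2\,\d B\le CR^{3d}\iint e^{-R^2|M-M'|^2/2}\,\d\Lambda\,\d\Lambda
\le CR^{3d-2-\tau}.
\end{equation}

\emph{Step 3: large values of $f$.} Let $B_1,\dots,B_J$ be a maximal $1$-separated subset of
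\[
\{B:\ R\le|B|\le2R,\ |f(B)|>R^{-\gamma}\}.
\]
Since $\Lambda$ has compact support, $f=f*\psi$ for a fixed Schwartz function $\psi$. By the
Cauchy--Schwarz inequality,
\[
JR^{-2\gamma}\le\sum_j|f(B_j)|^2\le C\int|f(B)|^2\sum_j|\psi(B_j-B)|\,\d B.
\]
The last sum is bounded everywhere, and it is at most $CR^{3d}|B|^{-6d}$ for $|B|>4R$. As
$|f|\le1$, the region $|B|>4R$ contributes $O(1)$. Equation~\eqref{ms} then gives
\begin{equation}\label{J}
J\le CR^{3d-2-\tau+2\gamma}.
\end{equation}

\emph{Step 4: the exceptional set.} Fix $t_0>1$ and let $1/t_0\le|A|\le t_0$. If
$f(qA)=O(q^{-\gamma})$ fails, then $|f(qA)|>(2t_0/q)^\gamma$ for arbitrarily large $q$. For
such $q$, choose a power of two $R$ with $R\le q|A|<2R$. Then $|f(qA)|>R^{-\gamma}$, so $qA$ is
within distance one of some $B_j$. Thus $A$ is within $t_0/R$ of the line through $0$ and
$B_j$.

By Eq.~\eqref{J}, the parts of these tubes with $|A|\le t_0$ are covered by
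$CR^{3d-1-\tau+2\gamma}$ balls of radius $1/R$. Each exceptional $A$ is covered for infinitely
many $R$. For any $\nu>3d-1-\tau+2\gamma$, the sum of the $\nu$th powers of all the radii
converges. Hence the exceptional set has zero $\nu$-dimensional Hausdorff measure. Letting
$t_0\to\infty$ and adding the point $A=0$ completes the proof.

\section{Scattering from a resonant cap}\label{app:cap}

We prove Theorem~\ref{th:fail}. Parametrize a cap of the sphere of radius $q\ge1$ by
$\bm q=(\bm k,q-\theta)$, where $\bm k\in\R^2$ and $\theta=q-\sqrt{q^2-k^2}$. Fix
$0<\delta\le1/2$, and put
\[
R=\delta\sqrt q,\qquad \|g\|^2=\int|g(\bm k)|^2\,T(\bm k/R)\,\d^2k.
\]
On the support of the weight, $0\le\theta\le2\delta^2$. The area element of the sphere is at
least $\d^2k$, so
\begin{equation}\label{cap}
s(q)\ge\frac{\|\Phi(\bm k,q-\theta)\|^2}{4\pi q^2}.
\end{equation}

Let $\bm X_n=\sum_{j<n}\beta^j\bm a_{i_j}$, and let $\perp$ denote the first two coordinates.
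For a bounded real function $g$,
\begin{equation}\label{pos}
\big\|\E\,g(\bm X_n)e^{-i\bm k\cdot\bm X_{n\perp}}\big\|^2
=R^2\,\E\,g(\bm X_n)g(\bm X_n')\,\hat T\big(R(\bm X_n-\bm X_n')_\perp\big).
\end{equation}
Since $\hat T\ge0$, the left side is at most $\sup|g|^2\,\|\Phi_n(\bm k,0)\|^2$.

Now take $g=1$ and $q$ comparable to $b^n$. Choose $j=n/2+O(1)$ so that $R\beta^j\ell\le1$.
With probability $(H/N^2)^j$, each of the first $j$ indices of $\bm X_n$ lies in the same
column as the corresponding index of $\bm X_n'$. On this event, $\hat T$ in Eq.~\eqref{pos} is
bounded below by a positive constant. Therefore, for large $n$,
\begin{equation}\label{proj}
\|\Phi_n(\bm k,0)\|^2\ge Cq\,(H/N^2)^{n/2}.
\end{equation}
The same argument gives this bound for $\Phi$ in place of $\Phi_n$.

\emph{Proof of (a).} Let $q=2\pi b^n$. Integrality gives
$\Phi_n(\bm k,q-\theta)=\Phi_n(\bm k,-\theta)$. Expand $e^{i\theta X_{n,3}}$ in powers of
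$\theta$, and estimate each term by Eq.~\eqref{pos}, using $|X_{n,3}|\le\ell$ and
$\theta\le2\delta^2$. We obtain
\[
\|\Phi_n(\bm k,-\theta)-\Phi_n(\bm k,0)\|\le\big(e^{2\delta^2\ell}-1\big)\|\Phi_n(\bm k,0)\|.
\]
Choose $\delta$ so that the factor in parentheses is at most $1/2$. In the product
$\Phi(\bm q)=\Phi_n(\bm q)\Phi(\beta^n\bm q)$, the last factor tends to $\Phi(0,0,2\pi)\ne0$
uniformly on the cap. Equations~\eqref{cap} and \eqref{proj} give
$s(q)\ge Cq^{-1}(H/N^2)^{n/2}$. Since $q^D=(2\pi)^DN^n$, this is Eq.~\eqref{chi}.

\emph{Proof of (b).} For a large integer $M$, put
\[
J=\big\lceil(16^DM^{D-1})^{1/2}\big\rceil,\qquad N=J^2M,\qquad b=N^{1/D}.
\]
Then $b\ge16M$. As $M\to\infty$, we have $b/M\to16$, $J/M\to0$, and
$\ln J/\ln b\to(D-1)/2$. Take the generator points $(j_1/J,\,j_2/J,\,j_3/M)$ with integers
$0\le j_1,j_2<J$ and $0\le j_3<M$. The fractal has dimension $D$, and it is separated because
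$\eta<1/M\le1/J$. Also $H/N^2=J^{-2}$, and
\[
\Phi(\bm k,x)=\Phi(\bm k,0)\prod_{j\ge0}g(\beta^jx),\qquad
g(x)=\frac1M\sum_{l<M}e^{-ixl/M}.
\]
The function $g$ has period $2\pi M$, and $|g(x)|\ge\cos x$ for $|x|\le1$.

Put $k_0=1$, and let $k_{j+1}$ be an integer nearest to $bk_j$. The limit
$\xi=\lim_jk_jb^{-j}$ satisfies $|\xi b^j-k_j|\le1/[2(b-1)]$ for all $j\ge0$. Take
$q=2\pi M\xi b^n$ and $0\le\theta\le1/2$. For $j\le n$, the number $\beta^j(q-\theta)$ is within
$\pi/15+1/2$ of a multiple of $2\pi M$. Each of these $n+1$ factors therefore has modulus at
least $1/2$. For $j>n$ we have $|\beta^j(q-\theta)|\le\beta^{j-n-1}/2$, so the product of the
remaining factors also has modulus at least $1/2$. Equations~\eqref{cap} and \eqref{proj} now
give
\[
s(q)\ge Cq^{-1}(4J)^{-n}\ge Cq^{-1-\ln(4J)/\ln b}.
\]
The exponent tends to $-(D+1)/2$ as $M\to\infty$, which proves (b).

\emph{Proof of (c).} Here $2<D<3$. Consider a generator with rational coordinates, and rescale
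it to integer coordinates. The set $F$ has zero volume, so $\bm X$ modulo $\mathbb Z^3$ is not
uniformly distributed. Hence $\Phi(2\pi\bm v)\ne0$ for some nonzero $\bm v\in\mathbb Z^3$. By
integrality, $\Phi(2\pi b^n\bm v)=\Phi(2\pi\bm v)$ for all $n\ge0$. Since $\Phi$ is Lipschitz,
$|\Phi|$ is bounded below on balls of a fixed radius around these points. Thus
$s(q)\ge Cq^{-2}$ at $q=2\pi b^n|\bm v|$, and $q^Ds(q)$ is unbounded.

For each $j$, the set of generators with $\sup_qq^Ds(q)>j$ is open, and it contains all
rational generators. The intersection of these sets is a dense $G_\delta$. A similar category
argument was used for convolutions of Cantor measures in Ref.~\cite{nazarov}.

\end{document}
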